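# Nonnegative tensor rank in time $(2^rN)^{O(r^2)}$, with matching lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yuan compute the nonnegative rank of a tensor from a supplied nonnegative decomposition with $R$ terms and $L$ bits in time $G(R)L^{O(R^2)}$. We remove the need for a supplied decomposition and obtain time $(2^rN)^{O(r^2)}L^{O(1)}$ for tensors of every order. Here $r$ is the nonnegative rank itself and $N$ is the sum of the mode dimensions. The algorithm also finds a minimal decomposition and decides whether it is unique. Under the Exponential Time Hypothesis, both the exponent $r^2$ and the factor $2^{\Theta(r^3)}$ are necessary, already for matrices and even when a decomposition is supplied. In particular, Moitra's algorithm for nonnegative matrix rank is optimal. We also show that the worst-case degree of the number field of a minimal decomposition is $R^{\Theta(R^2)}$.

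## 1. Introduction

Let $T$ be a real tensor of format $n_1\times\dots\times n_d$, with $d\ge2$, and put $N=n_1+\dots+n_d$. A *decomposition* of $T$ is a multiset of nonzero nonnegative rank-one tensors, its *terms*, whose sum is $T$. The least length of a decomposition is $\operatorname{rank}_+T$, which is $\infty$ if there is none. A decomposition of that length is *minimal*. Since decompositions are multisets of terms, "unique" means unique up to permuting and rescaling factors.

Throughout, $L$ is the bit length of the input, running times count bit operations, and implied constants are absolute. As in [WY], an *exact* decomposition lists its factor entries as quotients of integer polynomials evaluated at one real algebraic number $\theta$. The Exponential Time Hypothesis (ETH) says that, for some $\delta>0$, 3-SAT on $n$ variables cannot be solved in time $O(2^{\delta n})$.

### Previous results

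Wang and Yuan [WY, Theorem 1.1] take as input the rational factor matrices of a decomposition of length $R$. In time $G(R)L^{O(R^2)}$, with $G(R)=2^{\operatorname{poly}(R)}$, they compute $\operatorname{rank}_+T$ and an exact minimal decomposition. They also decide, with exact witnesses, whether the supplied decomposition is minimal and whether it is unique. Their output field has degree $R^{O(R^2)}$, and they show that degree $\lfloor R/2\rfloor!$ can be necessary [WY, Theorem 1.2]. They ask four complexity questions:

1. Is the problem fixed-parameter tractable in $R$?
2. Can the exponent $O(R^2)$ be reduced?
3. What is the smallest possible $G$?
4. Can the problem be parameterized by $\operatorname{rank}_+T$ alone, without a supplied decomposition?

For an $m\times n$ matrix $M$, Moitra [Mo] decides whether $\operatorname{rank}_+M\le r$ in time $(r4^{r+1}mn)^{O(r^2)}L^{O(1)}$. Arora, Ge, Kannan and Moitra [AGKM] exclude time $(mn)^{o(r)}$ under ETH. To my knowledge these are the best previous bounds. Algorithms for ordinary tensor rank, such as [BS], do not decide nonnegative rank.

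### New results

Our input is a *tensor train*, that is, a list of rational matrices $G_{m,i}$ with
$$T[i_1,\dots,i_d]=G_{1,i_1}G_{2,i_2}\cdots G_{d,i_d}.$$
The $G_{1,i}$ are rows and the $G_{d,i}$ are columns. The inner dimensions and the signs are arbitrary. A list of factor matrices converts to this form in polynomial time, using diagonal matrices. So does an explicit array, which is the sum of its entries times unit tensors.

**Theorem 1.** Given a tensor train $T$ and an integer $r\ge1$, a deterministic algorithm decides whether $\operatorname{rank}_+T\le r$ in time
$$(2^rN)^{O(r^2)}L^{O(1)}.$$
If so, within the same time it computes $\operatorname{rank}_+T$ and an exact minimal decomposition, decides whether the minimal decomposition is unique, and outputs a second one if it is not.

**Corollary 2.** All tasks of [WY, Theorem 1.1] can be done in time $(2^\rho N)^{O(\rho^2)}L^{O(1)}$, where $\rho=\operatorname{rank}_+T\le R$. In particular, that theorem holds with $G(R)=2^{O(R^3)}$.

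The supplied length now enters only polynomially, through $L$. For the lower bounds, consider three problems on rational nonnegative *matrices*.

- **Rank:** given $M$ and $R$, is $\operatorname{rank}_+M\le R$?
- **Nonminimality:** given the rational factors of a decomposition of length $R$, is there a shorter one?
- **Nonuniqueness:** given the rational factors of a decomposition of length $R$, promised to be minimal, is there another one of length $R$?

**Theorem 3.** Each of the three problems is W[1]-hard with parameter $R$. Under ETH, the following hold for each of them.

(a) There is no algorithm with running time $G(R)L^{o(R^2)}$, for any computable $G$.

(b) There is $\varepsilon>0$ such that no algorithm has running time $O(2^{\varepsilon R^3}L^{CR^2})$, for any constant $C$.

Theorem 1 answers the fourth question of [WY]. Under ETH, Corollary 2 and Theorem 3 answer the other three. Part (a) also closes the gap between [AGKM] and [Mo]. Moitra's bound is often abbreviated to $(mn)^{O(r^2)}$, and part (b) shows that the suppressed factor $2^{O(r^3)}$ cannot be removed.

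**Theorem 4.** For every sufficiently large $R$ there is a matrix that has a rational decomposition of length $R$ and a unique minimal decomposition, such that the entries of the terms of the minimal decomposition generate a field of degree $R^{\Omega(R^2)}$ over $\mathbb Q$.

This improves the bound $\lfloor R/2\rfloor!$ and matches the upper bound of [WY].

### Methods and credit

The algorithm rests on Proposition 6. Once the weights and at most $2r-2$ suitable rows of the factor matrices are fixed, all other rows can be chosen independently from explicit polyhedra. The proof adapts the Hankel-matrix argument for weighted automata [BBBKV]. Small bases of Hadamard products also appear in work on mixtures of product distributions [CM, GS]. The elimination of rows by basic solutions and Cramer's rule follows [Mo].

For the lower bounds, we store $\Theta(r^2)$ unknowns in one factor and let each column of the matrix run a linear program of size $O(r)$ on them. Our use of zero patterns to create free entries is in the spirit of Shitov [Sh], whose construction spends additional terms on every unknown. Lemma 11 uses McCormick's inequalities [Mc] and is inspired by small polyhedral approximations of conics [BN].

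Sections 4–7 are independent of Sections 2–3 and have their own notation.

## 2. The structure of decompositions

A *letter* is a pair $a=(m,i)$ with $m\in[d]$ and $i\in[n_m]$, and $m$ is its *mode*. There are $N$ letters. A *word* is a set of letters with distinct modes. We write $uv$ for the union of two words that share no mode.

For a word $w$, let $T(w)$ be the sum of all entries of $T$ whose index agrees with $w$. Put $G_{m,0}=\sum_{i=1}^{n_m}G_{m,i}$. Then $T(w)=G_{1,i_1}\cdots G_{d,i_d}$, where $i_m=0$ for the modes absent from $w$. So $T(w)$ can be computed in polynomial time.

Let $\circ$ denote the entrywise product. Given a vector $b_a\in\mathbb R^r$ for each letter $a$, let $b_w$ be the entrywise product of the $b_a$ with $a\in w$. In particular, $b_\emptyset=\mathbf1$.

An *$r$-model* of $T$ consists of nonnegative vectors $\omega\in\mathbb R^r$ and $b_a\in\mathbb R^r$ such that
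$$T(w)=\langle\omega,b_w\rangle\qquad\text{for every word }w.$$
Its terms
$$Q_j=\omega[j]\bigotimes_{m=1}^d\bigl(b_{(m,i)}[j]\bigr)_{i\in[n_m]},\qquad j\in[r],$$
sum to $T$. Conversely, every decomposition of length at most $r$ comes from an $r$-model: normalize each factor to have coordinate sum one, and pad with zero weights. Hence $T$ has an $r$-model if and only if $\operatorname{rank}_+T\le r$.

For $0\le m\le d$, let $P_m$ be the set of words with all modes at most $m$, and let $S_m$ be the set of words with all modes greater than $m$. For a function $F$ on words, define the matrix
$$H_m(F)=\bigl(F(uv)\bigr)_{u\in P_m,\ v\in S_m}.$$

A *tree* is a set of words containing $\emptyset$ in which each nonempty word is obtained by adding one letter to another member. A tree with at most $r$ words involves at most $r-1$ letters. There are at most $(rN+1)^r$ such trees, and they can be listed by adding one word at a time.

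**Lemma 5.** In time polynomial in $L$ and $r$, one can either conclude that $\operatorname{rank}_+T>r$ or compute a tree $I$ with $|I|\le r$ and the following property. For every $m$, the rows indexed by $I_m:=I\cap P_m$ span the row space of $H_m(T)$.

*Proof.* Start with $I=\{\emptyset\}$. For $m=1,\dots,d$, go through the words $ua$ with $u\in I_{m-1}$ and $a$ of mode $m$. Add $ua$ to $I$ if its row in $H_m(T)$ is not spanned by the rows of the words already in $I$. Stop if $|I|>r$.

A linear relation among rows $u$ of $H_{m-1}(T)$ also holds among the rows $u$ of $H_m(T)$, and among the rows $ua$ of $H_m(T)$ for each fixed $a$ of mode $m$. The spanning property follows by induction on $m$.

If $T$ has an $r$-model, then row $u$ of $H_m(T)$ is a linear function of $b_u$. The vectors $b_u$ with $u\in I$ are then linearly independent, so $|I|\le r$.

It remains to test linear dependence. Write $H_m(T)=X_mY_m$, where the rows of $X_m$ are the products $G_{1,i_1}\cdots G_{m,i_m}$ and the columns of $Y_m$ are the products $G_{m+1,i_{m+1}}\cdots G_{d,i_d}$. The matrices $K_m=Y_mY_m^{\mathsf T}$ satisfy
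$$K_d=1,\qquad K_{m-1}=\sum_{i=0}^{n_m}G_{m,i}K_mG_{m,i}^{\mathsf T},$$
so they can be computed in polynomial time. Since $xY_m=0$ if and only if $xK_m=0$, the rows of $H_m(T)$ satisfy the same relations as the short rows of $X_mK_m$. ∎

Fix this tree $I$. For a second tree $J$, put $J_m=J\cap S_m$ and $Z_m=\operatorname{span}\{b_v:v\in J_m\}$. Consider the following condition.

**(A)** We have $\omega\ge0$, the vectors $b_v$ with $v\in J$ are linearly independent, and
$$\langle\omega,b_u\circ b_v\rangle=T(uv)\qquad(0\le m\le d,\ u\in I_m,\ v\in J_m).$$

For a letter $a$ of mode $m$, let $\Pi_a$ be the polyhedron of all $x\in\mathbb R^r_{\ge0}$ such that
$$\langle\omega\circ b_u\circ b_v,\,x\rangle=T(uav)\quad\text{and}\quad x\circ b_v\in Z_{m-1}\qquad(u\in I_{m-1},\ v\in J_m).\tag{1}$$
Condition (A) and all the polyhedra $\Pi_a$ depend only on $\omega$ and on the vectors of the letters occurring in $I\cup J$.

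**Proposition 6.** Real vectors $\omega$ and $(b_a)$ form an $r$-model of $T$ if and only if there is a tree $J$ with $|J|\le r$ such that (A) holds and $b_a\in\Pi_a$ for every letter $a$.

*Proof.* Given an $r$-model, start with $J=\{\emptyset\}$. For $m=d,\dots,1$, go through the words $av$ with $v\in J_m$ and $a$ of mode $m$. Add $av$ if $b_{av}$ is not spanned by the vectors of the words already in $J$. The resulting vectors are independent, so $|J|\le r$. By construction $b_a\circ b_v\in Z_{m-1}$. The remaining conditions hold in every model.

Conversely, assume the conditions. All the vectors are nonnegative. Put $F(w)=\langle\omega,b_w\rangle$. We must show that $F=T$.

We have $Z_m\subseteq Z_{m-1}$, and (1) gives $b_a\circ Z_m\subseteq Z_{m-1}$ for $a$ of mode $m$. By descending induction, $b_v\in Z_m$ for all $v\in S_m$. Therefore the columns indexed by $J_m$ span the column space of $H_m(F)$.

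We now prove by induction on $m$ that $F(uv)=T(uv)$ for all $u\in P_m$ and $v\in J_m$. For $m=0$ this is part of (A). Let $m\ge1$ and $u\in P_{m-1}$. By Lemma 5 there are coefficients $c_{u'}$ such that
$$T(uv)=\sum_{u'\in I_{m-1}}c_{u'}T(u'v)\qquad\text{for all }v\in S_{m-1}.\tag{2}$$
By the induction hypothesis, (2) holds with $F$ in place of $T$ when $v\in J_{m-1}$. These columns span the column space of $H_{m-1}(F)$, so (2) holds for $F$ and all $v\in S_{m-1}$.

Let $v\in J_m$, and let $a$ be a letter of mode $m$ or the empty word. By (1) or (A), respectively, $F(u'av)=T(u'av)$ for all $u'\in I_{m-1}$. Hence
$$F(uav)=\sum_{u'}c_{u'}F(u'av)=\sum_{u'}c_{u'}T(u'av)=T(uav).$$
This completes the induction. The case $m=d$ says that $F=T$. ∎

## 3. The algorithm

We use the following standard result [BPR, Chapter 13].

**Sampling theorem.** Let $s$ integer polynomials in $k$ variables be given, with degrees at most $D\ge2$ and coefficients of at most $\tau$ bits. In time $(sD)^{O(k)}\tau^{O(1)}$ one can list all sign vectors that they realize on $\mathbb R^k$, each with a point realizing it. The coordinates of each point are given as $g_i(\theta)/g_0(\theta)$, where the $g_i$ are integer polynomials and $\theta$ is a specified real algebraic number of degree $D^{O(k)}$.

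### Eliminating the other rows

For a matrix $E$ with $r$ columns, a vector $f$, and a set $S\subseteq[r]$ of columns, put
$$\Delta_S=\det(E_S^{\mathsf T}E_S),\qquad \xi_S=\operatorname{adj}(E_S^{\mathsf T}E_S)E_S^{\mathsf T}f.$$
Extend $\xi_S$ by zeros to $\mathbb R^r$, and set $\Delta_\emptyset=1$ and $\xi_\emptyset=0$. Then $\{x\ge0:Ex=f\}$ is nonempty if and only if some $S$ satisfies
$$\Delta_S>0,\qquad\xi_S\ge0,\qquad E\xi_S=\Delta_Sf.\tag{3}$$
Indeed, (3) makes $\xi_S/\Delta_S$ a solution. Conversely, a nonnegative solution with minimal support $S$ uses independent columns, so it equals $\xi_S/\Delta_S$.

Fix a tree $J$ with $|J|\le r$ and a set $\mathcal L$ of at most $4r$ letters that contains all letters of $I\cup J$. Let $y=(\omega,(b_a)_{a\in\mathcal L})$, which has $O(r^2)$ coordinates. Let $\Phi_{J,\mathcal L}(y)$ be the statement
$$\text{(A) holds},\qquad b_a\in\Pi_a\ \text{ for }a\in\mathcal L,\qquad\Pi_a\ne\emptyset\ \text{ for }a\notin\mathcal L.$$
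By Proposition 6, every solution $y$ extends to an $r$-model. Also, for every $r$-model there is a $J$ such that the model restricts to a solution for every permitted $\mathcal L$.

We express $\Phi_{J,\mathcal L}$ by polynomial sign conditions. Independence in (A) means that a Gram determinant is positive. Given this, let $B$ have the columns $b_v$ with $v\in J_{m-1}$. Then $z\in Z_{m-1}$ is equivalent to
$$\det(B^{\mathsf T}B)\,z=B\operatorname{adj}(B^{\mathsf T}B)B^{\mathsf T}z.$$
Every word of $I\cup J$ has fewer than $r$ letters. So $\Pi_a=\{x\ge0:E_a(y)x=f_a\}$, where $f_a$ is rational and $E_a(y)$ has at most $2r^2$ rows, with entries of degree $O(r^2)$ in $y$.

By (3), $\Phi_{J,\mathcal L}$ is a Boolean combination of $N2^{O(r)}$ sign conditions of degree $O(r^3)$. The polynomials can be expanded in time $N(2r)^{O(r^2)}L^{O(1)}$. After clearing denominators, their coefficients have $(rL)^{O(1)}$ bits. The sampling theorem therefore decides satisfiability, and finds a solution if there is one, in time
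$$(2^rN)^{O(r^2)}L^{O(1)}.\tag{4}$$
For each $a\notin\mathcal L$, the sign vector of the solution identifies a set $S$ satisfying (3). Put $b_a=\xi_S(y)/\Delta_S(y)$, substitute $y_i=g_i(\theta)/g_0(\theta)$, and clear the powers of $g_0$. This gives an exact $r$-model within time (4).

### Proof of Theorem 1

The case $T=0$ is recognized by $K_0=0$. Otherwise, for $r'=1,\dots,r$, apply Lemma 5 with $r'$. If it returns a tree $I$, solve $\Phi_{J,\mathcal L}$ for every tree $J$ with $|J|\le r'$, taking $\mathcal L$ to be the letters of $I\cup J$. The first $r'$ with a solution is $\rho=\operatorname{rank}_+T$, and the solution gives a minimal decomposition. If no $r'$ has a solution, then $\operatorname{rank}_+T>r$. The number of trees is absorbed in (4).

We turn to uniqueness. All terms of a $\rho$-model are nonzero. They are also linearly independent: a relation $\sum_jc_jQ_j=0$, scaled so that $\max_jc_j=1$, would give the shorter decomposition $T=\sum_j(1-c_j)Q_j$.

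Let $(Q_j)$ and $(Q'_j)$ be minimal decompositions. If every $Q_j$ is proportional to some $Q'_k$, then independence makes this correspondence a bijection and forces all the ratios to be one. So the decompositions differ if and only if, after relabeling, $Q_1$ is proportional to no $Q'_j$.

For the corresponding models $(\omega,b)$ and $(\omega',b')$, this means that for each $j\in[\rho]$ there are letters $a_j,a'_j$ of a common mode such that
$$b_{a_j}[1]\,b'_{a'_j}[j]\ne b_{a'_j}[1]\,b'_{a_j}[j].\tag{5}$$
Enumerate the two trees $J,J'$ and the at most $N^{2\rho}$ choices of these letters. Let $\mathcal L$ consist of the chosen letters and those of $I\cup J$, and define $\mathcal L'$ likewise from $J'$. Solve the conjunction of $\Phi_{J,\mathcal L}(y)$, $\Phi_{J',\mathcal L'}(y')$ and (5), which still has $O(\rho^2)$ variables.

One of these systems is satisfiable exactly when $T$ has two minimal decompositions, and a solution yields both. The total time is again (4). ∎

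### Proof of Corollary 2

Run the algorithm for $r=1,2,\dots$ until it succeeds, which happens at $r=\rho$.

If $\rho<R$, the output is a shorter decomposition. The supplied one is then not unique either, since splitting a term of the output gives infinitely many decompositions of length $R$.

If $\rho=R$, the algorithm decides uniqueness. When it returns two decompositions, at least one differs from the supplied one. We find it by comparing normalized factors and weights. This needs only arithmetic and sign determination at $\theta$, which take time polynomial in the size of the output [BPR, Chapter 10]. ∎

## 4. Encoding linear programs in a matrix

An *interval system* with $h$ variables and $e$ rows consists of rational $e\times h$ matrices $A^-\le A^+$ and a list of *tests*. A test consists of rational vectors $0\le l\le u$ in $\mathbb Q^h$ and $\beta^-\le\beta^+$ in $\mathbb Q^e$. Given a real matrix $A$, a *witness* for the test is a vector $z$ with
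$$l\le z\le u,\qquad\beta^-\le Az\le\beta^+.$$
A *solution* is a matrix $A$ with $A^-\le A\le A^+$, together with one witness for each test.

An entry $(i,t)$ is *free* if $A^-_{it}<A^+_{it}$. The system is *proper* if the following hold:

- every test has $\|u\|_1\ge1$;
- for every free entry $(i,t)$, some test has $l_t>0$ and $\beta_i^-=\beta_i^+$.

Since $A$ and $z$ are bounded, a test can *switch off* a row by giving it a sufficiently wide interval.

**Proposition 7.** Let a proper interval system with $n$ tests be given, and put $r=6h+2e$. In polynomial time one can construct a nonnegative rational $\frac32r\times(r+n)$ matrix $M$ such that $\operatorname{rank}_+M\ge r$ and the decompositions of $M$ of length $r$ are in bijection with the solutions.

The factor entries of the decomposition are explicit affine functions of the solution, with rational coefficients. Each entry of $A$ is, up to an additive rational constant, an entry of a term.

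*Proof.* **Construction.** Let $C$ be any rational upper bound on the absolute values of all entries of $A^\pm$ and of all the vectors $\beta^\pm$. Let $\Gamma$ be the disjoint union of $h$ copies of $K_{3,3}$, where copy $t$ has sides $\{p_t,p'_t,p''_t\}$ and $\{q_t,q'_t,q''_t\}$. For a vertex $v$, let $\chi_v$ be the indicator vector of the edges at $v$.

The rows of $M$ form four blocks. The first is indexed by the $9h$ edges. The other three are called $+$, $-$ and $0$, and each has $e$ rows.

There are $r$ *labels*: the $6h$ vertices and the *slack labels* $i^+,i^-$ for $i\in[e]$. For a matrix $A$ with $A^-\le A\le A^+$ and columns $A_t$, define the nonnegative vectors
$$\begin{aligned}
g(p_t)&=(\chi_{p_t};\ C\mathbf1+A_t;\ C\mathbf1-A_t;\ 0),\\
g(q_t)&=(\chi_{q_t};\ C\mathbf1;\ C\mathbf1;\ 0),\\
g(v)&=(\chi_v;\ 0;\ 0;\ 0)\qquad\text{for all other vertices }v,\\
g(i^+)&=(0;\ \mathbf e_i;\ 0;\ \mathbf e_i),\\
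g(i^-)&=(0;\ 0;\ \mathbf e_i;\ \mathbf e_i).
\end{aligned}$$
Only the vectors $g(p_t)$ depend on $A$.

The matrix $M$ has one *frame column* for each label $w$. It equals $g(w)$, except that the frame column of $p_t$ is
$$(\chi_{p_t};\ C\mathbf1+A_t^+;\ C\mathbf1-A_t^-;\ A_t^+-A_t^-).$$
For every $A$ as above, this column equals
$$g(p_t)+\sum_i(A^+_{it}-A_{it})\,g(i^+)+\sum_i(A_{it}-A^-_{it})\,g(i^-).\tag{6}$$

The matrix also has one *test column* for each test, namely
$$(\psi;\ C\|u\|_1\mathbf1+\beta^+;\ C\|u\|_1\mathbf1-\beta^-;\ \beta^+-\beta^-).$$
Here $\psi$ equals $u_t$ on the three edges at $p_t$, and $u_t-l_t$ on the other six edges of copy $t$. The column is nonnegative because $\|u\|_1\ge1$.

**Representations of a test column.** Suppose a test column is written as a linear combination of the $g(w)$, and let $z_t$ be the coefficient of $p_t$. The edge rows force the coefficients
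$$u_t-z_t\ \text{ on }q_t,q'_t,q''_t,\qquad z_t-l_t\ \text{ on }p'_t,p''_t.\tag{7}$$
The vertices then contribute $C\|u\|_1\mathbf1\pm Az$ to block $\pm$. This forces the coefficients
$$\beta_i^+-(Az)_i\ \text{ on }i^+,\qquad(Az)_i-\beta_i^-\ \text{ on }i^-,\tag{8}$$
and block $0$ is then correct automatically. Thus the nonnegative representations of a test column correspond exactly to the witnesses of the test.

By (6)–(8), each solution gives a decomposition of length $r$ with left factors $g(w)$. Different solutions give different decompositions, because the label and scale of each left factor can be read off from the term.

**Every decomposition of length at most $r$ arises in this way.** Take such a decomposition. The support of each term is a rectangle inside the support of $M$.

Let $B$ be the submatrix on the edge rows and the vertex frame columns. It is the incidence matrix of $\Gamma$. Call a term a *graph term* if it is nonzero on $B$.

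For each slack label $i^\pm$, choose a term that is positive in row $i$ of block $\pm$ of the frame column $g(i^\pm)$. Its left factor is supported inside the support of $g(i^\pm)$. So these $2e$ *slack terms* are distinct, and none is a graph term. Hence there are at most $6h$ graph terms.

Two vertices share at most one edge, so on $B$ each graph term is supported in a single row or a single column. Let $S$ be the set of vertices $v$ such that no graph term has its support on $B$ inside column $v$. Each edge meeting $S$ then needs its own graph term, whose support on $B$ is the two nonzero entries of that edge's row. Since $\Gamma$ is 3-regular, at least $\frac32|S|$ edges meet $S$. The number of graph terms is therefore at least
$$6h-|S|+\tfrac32|S|.$$
It follows that $S=\emptyset$. So there are exactly $r$ terms $x_wy_w^{\mathsf T}$, one for each label $w$, and the term of a vertex $v$ agrees on $B$ with column $v$ and vanishes on the rest of $B$.

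Scale each vertex term so that the edge block of $x_v$ is $\chi_v$. Then $y_v$ is one on the frame column of $v$ and zero on all other frame columns.

The frame column of a slack label $w$ can use only the term $w$, because every other left factor has a positive entry outside the support of $g(w)$. So we may scale to get $x_w=g(w)$.

The frame column of a vertex $v$ now has the form
$$x_v+\sum_i\alpha_i\,g(i^+)+\sum_i\alpha'_i\,g(i^-),\qquad\alpha,\alpha'\ge0.$$
If $v$ is not one of the $p_t$, block $0$ of this column vanishes. Then $\alpha=\alpha'=0$ and $x_v=g(v)$.

If $v=p_t$, entry $i$ of block $0$ of $x_v$ is
$$\gamma_i=A^+_{it}-A^-_{it}-\alpha_i-\alpha'_i\ge0.$$
This is zero if $(i,t)$ is not free. If $(i,t)$ is free, take a test with $l_t>0$ and $\beta^-_i=\beta^+_i$. Formula (7) used only the edge rows, so $x_{p_t}$ has coefficient at least $l_t>0$ in that test column. Entry $i$ of block $0$ of that column is zero, so again $\gamma_i=0$.

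We may therefore put $A_{it}=A^+_{it}-\alpha_i=A^-_{it}+\alpha'_i$. Then $A^-\le A\le A^+$ and $x_{p_t}=g(p_t)$, and the frame column of $p_t$ is represented as in (6). The coefficients of the test columns give the witnesses. ∎

## 5. Storing $K$ unknowns in $O(\sqrt K)$ terms

A *program* has $K$ unknowns $x_1,\dots,x_K\in[0,1]$, at most $w$ *local variables*, and at most $w$ fixed rational linear forms in the local variables. It also has $c\ge1$ *ports*, which are disjoint pairs $(\mathrm{in}_\pi,\mathrm{out}_\pi)$ of local variables, and a list of tests. A test prescribes:

- a closed rational subinterval of $[0,1]$ for each local variable;
- a closed rational interval for some of the forms, the others being switched off;
- an *address* $a_\pi\in[K]$ for each port $\pi$.

A witness for a test is an assignment to the local variables that respects the intervals and satisfies
$$\mathrm{out}_\pi=x_{a_\pi}\,\mathrm{in}_\pi\qquad\text{for every port }\pi.$$
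A solution is a vector $x$ together with one witness for each test. When we describe a test, local variables that are not mentioned are fixed to zero, forms that are not mentioned are off, and unused ports have arbitrary addresses.

**Lemma 8.** In polynomial time, a program can be converted to a proper interval system with $O(w+c\sqrt K)$ variables and rows. The system has one test for each test of the program and $K$ further tests. The solutions of the two are in bijection, and a rational solution of the program is converted in polynomial time.

*Proof.* Put $k=\lceil\sqrt K\rceil$ and identify the addresses with $K$ cells of $[k]\times[k]$. Keep the local variables, and keep the forms as fixed rows. For each port $\pi$, add variables $\lambda^\pi_1,\dots,\lambda^\pi_k$ and rows of three kinds:
$$\sum_j\lambda_j^\pi-\mathrm{in}_\pi,\qquad\quad\sum_jX^\pi_{ij}\lambda^\pi_j-\mathrm{out}_\pi\quad(i\in[k]),\qquad\quad\mathrm{out}_\pi-\mathrm{out}_1.$$
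The coefficient $X^\pi_{ij}$ is free in $[0,1]$ if $(i,j)$ is an address, and is zero otherwise.

To point port $\pi$ at the address $(i,j)$, allow $\lambda^\pi_j\in[0,1]$ and fix the other $\lambda^\pi_{j'}$ to zero. Require the row of the first kind and the $i$th row of the second kind to vanish, and switch off the other new rows of this port. These conditions say exactly that
$$\lambda^\pi_j=\mathrm{in}_\pi,\qquad\mathrm{out}_\pi=X^\pi_{ij}\,\mathrm{in}_\pi.$$
Translate each test of the program in this way.

For each address $(i,j)$, add a *consistency test*. It points every port at $(i,j)$, fixes $\mathrm{in}_\pi=\lambda^\pi_j=1$, allows $\mathrm{out}_\pi\in[0,1]$, and requires the rows of the third kind to vanish. It has a witness if and only if $X^1_{ij}=\dots=X^c_{ij}$, and the witness is then unique. Identifying this common value with $x_{(i,j)}$ gives the bijection.

In every test some variable $\lambda^1_j$ has upper bound one. The consistency tests give the second condition for properness. ∎

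**Lemma 9.** Suppose we are given a program, a rational solution of it, and an extra test that this solution fails and every other solution passes. In polynomial time we can construct instances of Rank, Nonminimality and Nonuniqueness with $R=O(w+c\sqrt K)$. Each is a yes-instance if and only if the program has a second solution.

*Proof.* Apply Lemma 8 and Proposition 7 to the program with the extra test, listing that test last. This gives a number $r$ and a matrix $M'=[\,M\mid p\,]$ with $p\ne0$. The submatrix $M$ is the matrix of the original program, built with the same constant $C$. The given solution yields a rational decomposition $\mathcal D$ of $M$ of length $r$, which is minimal.

For Nonuniqueness, use $\mathcal D$. For Rank, use $(M',r)$. For Nonminimality, append a zero column to each term of $\mathcal D$ and add the term $[\,0\mid p\,]$. This is a decomposition of $M'$ of length $r+1$. In each case the claim follows from Proposition 7. ∎

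**Lemma 10.** There is a fixed collection of $O(1)$ local variables, forms and ports with the following property. For every rational polynomial $f$ of degree at most two and all addresses $a,a'$, a single test expresses $f(x_a,x_{a'})\ge0$. Its witness is unique when the inequality holds.

*Proof.* Scale $f$ so that its coefficients lie in $[-1,1]$. A port with its input fixed to $\gamma\in[0,1]$ outputs $\gamma x_a$. Two ports, linked by a form that equates the first output with the second input, output $\gamma$ times any chosen product of two unknowns.

For each of the five nonconstant monomials of $f$, provide two such devices, one for each sign of the coefficient. Let one form be the signed sum of the ten outputs. The test puts the absolute value of each coefficient into the device of the right sign and zero into the other. It requires the signed sum to lie in $[-f(0,0),5]$. All local variables are determined by $x$. ∎

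## 6. Proof of Theorem 3

### Part (a) and W[1]-hardness

The $K$-Clique problem is W[1]-hard. Under ETH it has no algorithm with running time $f(K)n^{o(K)}$ on graphs with $n$ vertices, for any computable $f$ [CHKX].

Let a graph on $\{1,\dots,n\}$ and an integer $2\le K\le n$ be given. Take unknowns $x_1,\dots,x_K$ and write $v_a=nx_a$. By Lemma 10, a program with $w,c=O(1)$ can impose the inequalities
$$(v_a-s)(v_a-s-1)\ge0\qquad(a\in[K],\ s=0,\dots,n-1).$$
These say exactly that $v_a\in\{0,1,\dots,n\}$. For all $a\ne a'$, and for each pair $(s,s')\in\{0,\dots,n\}^2$ that is neither $(0,0)$ nor an edge, impose also
$$(v_a-s)^2+(v_{a'}-s')^2\ge1.$$

The solutions are $v=0$ and the ordered $K$-cliques, each with unique witnesses. Apply Lemma 9 with the solution $v=0$ and the extra test $v_1\ge1$. The resulting instances have $R=\Theta(\sqrt K)$ and $L=n^{O(1)}$. They are yes-instances exactly when the graph has a $K$-clique.

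This proves W[1]-hardness. An algorithm with running time $G(R)L^{o(R^2)}$ would solve $K$-Clique in time $f(K)n^{o(K)}$, which proves (a). ∎

### Part (b)

We store $k$ bits in each of $k^2$ pairs of unknowns, and decode them by a linear program of size $O(k)$.

Let $\mathcal P_k$ be the polytope of all $(b_s,\xi_s,\eta_s,\zeta_s)_{s=1}^k\in[0,1]^{4k}$ such that, with $\xi_0=\eta_0=0$,
$$4\xi_s=3b_s+\xi_{s-1},\qquad16\eta_s=9b_s+6\zeta_s+\eta_{s-1},\qquad\zeta_s\ge b_s+\xi_{s-1}-1.$$

**Lemma 11.** Every point of $\mathcal P_k$ with $\eta_k\le\xi_k^2$ has $b\in\{0,1\}^k$. For each $b\in\{0,1\}^k$ there is exactly one such point, and different $b$ give different values of $\xi_k$.

*Proof.* Put $\epsilon_s=\eta_s-\xi_s^2$. The two equations give
$$16\epsilon_s=9b_s(1-b_s)-6(b_s\xi_{s-1}-\zeta_s)+\epsilon_{s-1}.\tag{9}$$
The two lower bounds on $\zeta_s$ give
$$b_s\xi_{s-1}-\zeta_s\le\min\{b_s\xi_{s-1},\ (1-b_s)(1-\xi_{s-1})\}\le b_s(1-b_s).$$
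For the last inequality, use the first entry of the minimum if $\xi_{s-1}\le1-b_s$, and the second otherwise. Hence
$$16\epsilon_s\ge3b_s(1-b_s)+\epsilon_{s-1}.$$
Since $\epsilon_0=0$, all $\epsilon_s$ are nonnegative. If $\epsilon_k\le0$, then every $\epsilon_s$ vanishes and every $b_s$ is $0$ or $1$. Equation (9) then gives $\zeta_s=b_s\xi_{s-1}$, so $b$ determines the point.

Conversely, for $b\in\{0,1\}^k$, the values $\zeta_s=b_s\xi_{s-1}$ and $\eta_s=\xi_s^2$ satisfy all the constraints. Finally, $\xi_k=\sum_s3b_s4^{s-k-1}$ determines $b$ by its base-four digits. ∎

Let $\varphi$ be a 3-CNF formula on $n$ variables. We may assume that it has $O(n^3)$ clauses. Put $k=\lceil(n+1)^{1/3}\rceil$, and add unused variables until there are $k^3-1$.

Introduce one more variable $\sigma$. Let $\varphi'$ have the clause $\neg\sigma\vee\gamma$ for each clause $\gamma$ of $\varphi$, and the clause $\sigma\vee\neg v$ for each variable $v\ne\sigma$. Pad each clause to four literals by repetition. The satisfying assignments of $\varphi'$ are the all-false assignment and the satisfying assignments of $\varphi$ extended by $\sigma=1$.

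Split the $k^3$ variables into $k^2$ groups of size $k$. Our program has two unknowns $x_a,y_a$ for each group $a$. Use Lemma 10 to impose $y_a\le x_a^2$ for every $a$.

Next, add four copies of the variables and constraints of $\mathcal P_k$, as local variables and forms. These four copies serve all clauses. Give copy $\ell\in[4]$ the following additional parts:

- two ports, whose outputs are its variables $\xi_k$ and $\eta_k$;
- a local variable $t_\ell$;
- the $2k$ forms $t_\ell-b_s$ and $t_\ell+b_s$, for $s\in[k]$.

Add also the form $t_1+t_2+t_3+t_4$.

Each clause gives one test. Suppose that its $\ell$th literal uses bit $s$ of group $a$. In copy $\ell$, impose the constraints of $\mathcal P_k$, fix both port inputs to one, and address the ports to $x_a$ and $y_a$. Allow $t_\ell\in[0,1]$. Require $t_\ell-b_s=0$ if the literal is positive, and $t_\ell+b_s=1$ if it is negative. Finally, require $t_1+\dots+t_4\in[1,4]$.

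Every group is read by some clause test. By Lemma 11, in any solution the pair $(x_a,y_a)$ encodes a unique string of $k$ bits, and every test that reads the pair sees that string. A clause test has a witness exactly when these bits satisfy the clause, and the witness is then unique. So the solutions of the program are in bijection with the satisfying assignments of $\varphi'$.

The program has $K=2k^2$, $w=O(k)$ and $c=O(1)$. Apply Lemma 9 with the all-false solution, taking as the extra test the test of the clause $\sigma$. The resulting instances are yes-instances exactly when $\varphi$ is satisfiable. They satisfy
$$R^3\le C_0n,\qquad L=n^{O(1)},$$
for an absolute constant $C_0$. On these instances, for every fixed $C$,
$$2^{\varepsilon R^3}L^{CR^2}\le2^{\varepsilon C_0n+o(n)}.$$
An algorithm with this running time contradicts ETH once $\varepsilon$ is small enough. ∎

## 7. Proof of Theorem 4

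We use two classical results.

**Schubert's count** ([EH, Chapter 4], with Kleiman's transversality theorem [K]). Fix a dense Zariski-open subset of the Grassmannian of $D$-dimensional subspaces of $\mathbb C^{2D}$. Given $D^2$ general $D$-dimensional subspaces, exactly
$$\delta_D=\frac{(D^2)!}{\prod_{i,j=1}^D(i+j-1)}$$
$D$-dimensional subspaces meet each of them nontrivially, and all of these lie in the fixed open subset.

Since $n!\ge(n/3)^n$, we have $\delta_D\ge(D/6)^{D^2}$.

**Hilbert's irreducibility theorem** [La, Chapter 9]. Let $F\in\mathbb Q[c_1,\dots,c_n,Y]$ be irreducible, of degree $\Delta\ge1$ in $Y$. The points $c\in\mathbb Q^n$ for which $F(c,Y)$ is irreducible of degree $\Delta$ are dense in $\mathbb R^n$.

Real density follows from the usual statement, that the good integer points are Zariski dense. Substitute $c_i=c_i^0+1/t_i$ with $c^0$ rational, and choose a good integer point with all $|t_i|$ large.

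**Lemma 12.** Let $\Psi$ be a rational map from $\mathbb C^n$ to $\mathbb C^n$, defined over $\mathbb Q$, whose general fiber has $\Delta\ge1$ points. Every nonempty open set $O\subseteq\mathbb R^n$ contains a point $x^*$ such that $\Psi$ is a diffeomorphism near $x^*$, $\Psi(x^*)$ is rational, and $[\mathbb Q(x^*):\mathbb Q]\ge\Delta$.

*Proof.* The function field $\mathbb Q(x_1,\dots,x_n)$ has degree $\Delta$ over $\mathbb Q(\Psi_1,\dots,\Psi_n)$. Choose a primitive element $\vartheta$ and an irreducible polynomial $F$, of degree $\Delta$ in $Y$, with $F(\Psi,\vartheta)=0$.

The Jacobian determinant of $\Psi$ is not identically zero. Shrink $O$ so that $\vartheta$ is defined on it and $\Psi$ maps it diffeomorphically onto an open set. Choose a rational point $c\in\Psi(O)$ for which $F(c,Y)$ is irreducible of degree $\Delta$, and let $x^*$ be its preimage in $O$. Then $\vartheta(x^*)\in\mathbb Q(x^*)$ is a root of $F(c,Y)$. ∎

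**A map of large degree.** Let $D\ge2$ and $g=D^2$. For a $D\times D$ matrix $S$, let $\kappa(S)$ be its $(1,1)$ cofactor. If $\kappa(S)\ne0$, the equations
$$\lambda_1=1,\qquad S\lambda=c\,\mathbf e_1\tag{10}$$
have a unique solution $(\lambda,c)$. We write $\lambda=\lambda(S)$, which is continuous in $S$. By Cramer's rule, $c$ equals $\phi(S):=\det S/\kappa(S)$.

For $D\times D$ matrices $\Lambda_\tau$ and $X_{ij}$, with $\tau,i,j\in[g]$, define
$$\Psi(\Lambda,X)=\Bigl(\Lambda,\ \bigl(\phi(X_{ij}-\Lambda_\tau)\bigr)_{i,j,\tau}\Bigr).$$
Since $g=D^2$, the source and target have the same dimension. We claim that the general fiber has $\delta_D^{\,g^2}$ points.

Fix a general target $(\Lambda,c)$. The equations for different blocks $X_{ij}$ are independent, so fix $(i,j)$. Put $\Lambda'_\tau=\Lambda_\tau+c_{ij\tau}\mathbf e_1\mathbf e_1^{\mathsf T}$, which is again a general tuple of matrices. The conditions on $Y=X_{ij}$ are
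$$\det(Y-\Lambda'_\tau)=0,\qquad\kappa(Y-\Lambda'_\tau)\ne0\qquad(\tau\in[g]).$$
The equations say that the graph of $Y$ meets the graph of each $\Lambda'_\tau$ nontrivially. Graphs of matrices form a dense open subset of the Grassmannian, so the equations have exactly $\delta_D$ solutions.

All these solutions satisfy the cofactor conditions. Indeed, the tuples $(Y,\Lambda')$ satisfying the equations form a variety isomorphic to $\mathbb C^{D^2}\times\{\det=0\}^g$. It is irreducible of dimension $D^2+g(D^2-1)=gD^2$. The locus where some cofactor vanishes has smaller dimension, so its projection misses a general $\Lambda'\in\mathbb C^{gD^2}$. This proves the claim.

**A real specialization.** Consider the point with all $X_{ij}=I$ and all $\Lambda_\tau=\frac1D\mathbf1\mathbf1^{\mathsf T}$. There $S=X_{ij}-\Lambda_\tau$ has $\kappa(S)=1/D$ and $\lambda(S)=\mathbf1$. So on a small neighborhood $O$ of this point, all the cofactors are nonzero and all the vectors
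$$\lambda(X_{ij}-\Lambda_\tau),\qquad X_{ij}\,\lambda(X_{ij}-\Lambda_\tau)$$
lie in $[\frac12,2]^D$.

Lemma 12 gives a point $(\Lambda^*,X^*)\in O$ whose image $(\Lambda^*,c^*)$ is rational, with
$$[\mathbb Q(X^*):\mathbb Q]\ge\delta_D^{\,g^2}\ge(D/6)^{D^6}.\tag{11}$$
Choose a small rational box $\mathcal B$ around $X^*$ such that $\{\Lambda^*\}\times\mathcal B$ lies in $O$ and $\Psi$ is injective on it.

**The interval system.** Take variables $\lambda^1,\dots,\lambda^g,\mu\in\mathbb R^D$ and the blocks of rows
$$\sum_jX_{ij}\lambda^j-\mu\quad(i\in[g]),\qquad\qquad\mu-\Lambda^*_\tau\sum_j\lambda^j\quad(\tau\in[g]),$$
where $X$ ranges over $\mathcal B$. There is one test for each triple $(i,j,\tau)$, defined as follows.

- It fixes $\lambda^{j'}=0$ for $j'\ne j$, and fixes $\lambda^j_1=1$.
- It puts the other entries of $\lambda^j$, and all entries of $\mu$, in $[\frac12,2]$.
- It requires block $i$ of the first kind to vanish and block $\tau$ of the second kind to equal $c^*_{ij\tau}\mathbf e_1$. All other rows are off.

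This system is proper. The test $(i,j,\tau)$ forces $\mu=X_{ij}\lambda^j$ and imposes (10) with $S=X_{ij}-\Lambda^*_\tau$ and $c=c^*_{ij\tau}$. So every solution satisfies $\Psi(\Lambda^*,X)=(\Lambda^*,c^*)$, and hence $X=X^*$. For $X=X^*$, each test has exactly one witness, by (10) and the choice of $O$.

Here $h=D^3+D$ and $e=2D^3$. Proposition 7 gives a rational matrix $M$ with a unique minimal decomposition, of length $10D^3+6D$. The field generated by the entries of its terms contains $\mathbb Q(X^*)$.

The matrix $M$ has $15D^3+9D\le16D^3$ rows when $D\ge3$. Given a large $R$, take $D=\lfloor(R/16)^{1/3}\rfloor$. The nonzero rows of $M$ give a rational decomposition of length at most $R$, and splitting terms makes the length exactly $R$. The bound (11) is $R^{\Omega(R^2)}$. ∎
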